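\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\arw}{\operatorname{arwread}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\CYW}{\operatorname{CYW}}
\newcommand{\Ikron}{I_{\text{\rm Kron}}}
\newcommand{\IKK}{I_{\text{\rm Kron-K}}}
\newcommand{\Ibar}{I_{\text{\rm bar}}}
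\newcommand{\Iweak}{I_{\text{\rm weak}}}

\title[Super Schur functions with fewer commutation relations]
{Noncommutative super Schur functions with fewer far commutation relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blasiak and Liu expressed the noncommutative super Schur functions as sums of
reading words of colored tableaux, in an algebra where all distant letters
commute. They conjectured that Knuth relations can replace these commutations.
We prove their formula, for all skew shapes, assuming commutation only when the
larger of the two letters is barred. With no commutation at all, we prove it for
shapes whose diagonals have at most three boxes, and for all shapes when there
are at most three letters of each color. We also show that positivity fails if
the Knuth relations for letters at distance three are weakened to four-term
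relations.
\end{abstract}
\maketitle

\section{Introduction}

The method of Fomin and Greene \cite{FG} turns a problem of Schur positivity
into a computation in a quotient of a free algebra. If the noncommutative Schur
functions are sums of words modulo an ideal $I$, then every set of words
orthogonal to $I$ has an explicit positive Schur expansion. A smaller ideal
covers more sets of words. There is a limit, however, since some natural ideals
are too small for positivity to hold \cite{BD0,BF}.

Blasiak and Liu \cite{BL} carried out this method for words in barred and
unbarred letters. Their main theorem holds modulo an ideal $\Ikron$, and it
yields the rules of \cite{BHook,Liu} for Kronecker coefficients with one hook
shape. Modulo $\Ikron$, any two letters at distance at least three commute. They
conjectured that the same formula holds modulo a smaller ideal $\IKK$, which has
Knuth relations in place of these far commutation relations. As evidence they
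reported computer checks for shapes of size at most $10$ with three letters of
each color, and of size at most $12$ with two. We know of no later progress on
the conjecture.

In this paper we
\begin{itemize}
\item extend the formula to skew shapes, and remove every far commutation
relation whose larger letter is unbarred,
\item prove the conjecture for all partitions with Durfee square of side at most
three, and for all partitions when there are at most three letters of each
color, and
\item show that the Knuth relations at distance three cannot be replaced by the
four-term relations used at distance two.
\end{itemize}
We do not prove the conjecture in general. The part that remains is described in
\S\ref{ss remaining}.

\section{Main results}\label{s main}

Here we state the main theorem (Theorem~\ref{t main}), a limit on how far it can
be strengthened (Theorem~\ref{t sharp}), and its consequences for Schur
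positivity. Numbered references to \cite{BL} are to the arXiv version.

\subsection{Colored words and the algebra $\U$}
The alphabet of \cite{BL} is $1<\bar1<2<\bar2<\dots<N<\bar N$. We rename its
letters $1,2,\dots,2N$. Thus \emph{unbarred letters are odd and barred letters
are even}. For a letter $x$, set
\[
x^\circ=\begin{cases} x-1&\text{if $x$ is odd},\\ x&\text{if $x$ is even}.\end{cases}
\]
A word $w_1\cdots w_t$ is a \emph{column word} if $w_{i+1}\le w_i^\circ$ for all
$i$, and a \emph{row word} if $w_{i+1}>w_i^\circ$ for all $i$. Its
\emph{content} is its multiset of letters.

Let $\U$ be the free associative $\ZZ$-algebra on the letters, and write
$[f,g]=fg-gf$.

\subsection{Quotients of $\U$}
For letters $x<z$, consider the relations
\begin{alignat}{2}
z[x,z]&=0\quad\text{for $z$ odd},&\qquad [x,z]x&=0\quad\text{for $x$ odd},\label{e odd}\\
x[x,z]&=0\quad\text{for $x$ even},&\qquad [x,z]z&=0\quad\text{for $z$ even},\label{e even}
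\end{alignat}
and
\begin{alignat}{2}
y[x,z]&=[x,z]y&\qquad&\text{for $x<y<z$},\label{e four}\\
y[x,z]&=[x,z]y=0&&\text{for $x<y<z$ and $z-x\ge3$}.\label{e knuth}
\end{alignat}
Relations \eqref{e odd}--\eqref{e knuth} define the two-sided ideal $\IKK$ of
\cite[\S3.1]{BL}. We use three larger ideals, the first of which is that of
\cite[\S2.2]{BL}:
\begin{align*}
\Ikron&=\IKK+\big\langle\,[x,z] : z-x\ge3\,\big\rangle,\\
\Ibar&=\IKK+\big\langle\,[x,z] : z-x\ge3,\ z\text{ even}\,\big\rangle,\\
I_4&=\IKK+\big\langle\,[x,z] : z-x\ge4\,\big\rangle.
\end{align*}
Of the $(N-1)(2N-3)$ quadratic generators of $\Ikron$, the ideal $\Ibar$ omits
$(N-1)(N-2)$. In particular, no two distinct unbarred letters commute modulo
$\Ibar$. All of these ideals are graded by content.

\subsection{Main theorem}
A \emph{flag} is an even integer $n$ with $0\le n\le 2N$. Let $e_k(n)$ be the sum
of the column words of length $k$ with letters at most $n$. Thus $e_0(n)=1$, and
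$e_k(n)=0$ for $k<0$.

\begin{definition}
For a skew shape $\lambda/\mu$ with $\lambda_1=l$, the \emph{noncommutative super
Schur function} is
\[
\J_{\lambda/\mu}=\sum_{\pi\in\mathcal S_l}\sgn(\pi)
\prod_{j=1}^{l}e_{\lambda'_j-j-\mu'_{\pi(j)}+\pi(j)}(2N)\ \in\U,
\]
with the factors multiplied in order of increasing $j$.
\end{definition}

\begin{definition}
A \emph{colored tableau} of shape $\lambda/\mu$ is a filling whose rows, read
from left to right, are row words and whose columns, read from bottom to top,
are column words. We use the English convention, and write $\CT_{\lambda/\mu}$
for the set of these tableaux.

For letters $x_1<\dots<x_k$, let $d(x_1,\dots,x_k)$ be the word that lists the
odd $x_j$ in decreasing order and then the even $x_j$ in increasing order. The
entries of a colored tableau $T$ increase strictly along each diagonal. The word
$\arw(T)$ is obtained by applying $d$ to each diagonal and concatenating the
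results, from the southwest diagonal to the northeast one.
\end{definition}

For $\mu=\varnothing$ these are the definitions of \cite{BL}.

\begin{theorem}\label{t main}
The identity
\begin{equation}\label{e main}
\J_{\lambda/\mu}=\sum_{T\in\CT_{\lambda/\mu}}\arw(T)
\end{equation}
holds
\begin{itemize}
\item[(a)] in $\U/\Ibar$, for every skew shape;
\item[(b)] in $\U/I_4$, for every skew shape;
\item[(c)] in $\U/\IKK$, if each diagonal of $\lambda/\mu$ has at most three
boxes, or if $N\le3$.
\end{itemize}
\end{theorem}

The main theorem of Blasiak and Liu \cite[Theorem 2.3]{BL} is \eqref{e main} in
$\U/\Ikron$ for $\mu=\varnothing$. It follows from either (a) or (b). Their
conjecture \cite[Conjecture 7.1]{BL} is \eqref{e main} in $\U/\IKK$ for
$\mu=\varnothing$. Part (c) proves it when $\lambda_4\le3$ or $N\le3$.

Let $\Iweak$ be the ideal defined by \eqref{e odd}--\eqref{e four} together with
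$[x,z]=0$ for $z-x\ge4$. It differs from $I_4$ only for triples with $z-x=3$,
where it has \eqref{e four} but not \eqref{e knuth}. This change already
destroys positivity.

\begin{theorem}\label{t sharp}
For $N\ge3$, the element $\J_{(3,3)}$ is not congruent modulo $\Iweak$ to a
nonnegative combination of words.
\end{theorem}

\subsection{Applications}
For a word $w$, let $\Des(w)=\{i: w_{i+1}\le w_i^\circ\}$. For a set $W$ of words
of the same length, let $F_W=\sum_{w\in W}Q_{\Des(w)}$, where $Q$ denotes a
fundamental quasisymmetric function. Let $\langle f,W\rangle$ be the sum of the
coefficients in $f\in\U$ of the words of $W$. We call $W$ \emph{orthogonal} to an
ideal $I$ if $\langle f,W\rangle=0$ for all $f\in I$.

The sets orthogonal to $\IKK$ are the vertex sets of the graphs called
\emph{$\IKK$-switchboards} \cite[Proposition 3.3]{BL}. For such a set,
$F_W=\sum_\nu\langle\J_\nu,W\rangle s_\nu$ by
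\cite[Proposition 8.1 and Theorem 8.4]{BL}. Theorem~\ref{t main} therefore gives
the following.

\begin{corollary}\label{c schur}
Let $W$ be orthogonal to $\IKK$. The coefficient of $s_\nu$ in $F_W$ is
\[
\big|\{T\in\CT_\nu:\arw(T)\in W\}\big|
\]
in each of the following cases:
\begin{itemize}
\item[(i)] $W$ is closed under interchanging adjacent letters $x,z$ with $z$ even
and $z-x\ge3$;
\item[(ii)] $\nu_4\le3$;
\item[(iii)] all letters occurring in $W$ are at most $6$.
\end{itemize}
\end{corollary}

The hook Kronecker rule comes from the set $\CYW_{\lambda,d}$ of colored
Yamanouchi words of content $\lambda$ with $d$ barred letters. Here content is
meant in the sense of \cite[\S2.5]{BL}, which ignores bars. This set carries
$\IKK$-switchboards \cite[Proposition 3.4]{BL}, whose connected components need
not be orthogonal to $\Ikron$.

\begin{corollary}
Suppose that $\lambda$ has at most three parts, or $|\lambda|\le15$, or $d\le1$.
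Then every connected component of every $\IKK$-switchboard on $\CYW_{\lambda,d}$
has a Schur positive symmetric function, with coefficients given by
Corollary~\ref{c schur}.
\end{corollary}

\begin{proof}
A component is again a switchboard. Apply (iii), (ii), or (i), respectively. In
the last case the only barred letter that can occur is the smallest one, so the
condition in (i) is vacuous.
\end{proof}

\begin{example}
The set $W=\{1532,\,5132,\,5213\}$ is orthogonal to $\Ibar$. In the notation of
\cite{BL} it is the subset $\{132\bar1,\,312\bar1,\,3\bar112\}$ of
$\CYW_{(2,1,1),1}$. It is not orthogonal to $\Ikron$, since $2513\notin W$. It is
not a union of colored plactic classes, since $5312\notin W$. Its only word of
the form $\arw(T)$ is $5213$, where $T$ has rows $13$, $2$, $5$. Hence
$F_W=s_{211}$.
\end{example}

\subsection{Organization}
Section~\ref{s columns} writes the determinants as products in an exterior
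algebra and collects identities for a single column. Section~\ref{s moving}
contains the main work, which is to move an unbarred letter across a product of
columns. Section~\ref{s proof} deduces Theorem~\ref{t main}.
Section~\ref{s limits} proves Theorem~\ref{t sharp} and describes what is left of
the conjecture.

\section{Column generating functions}\label{s columns}

Throughout Sections~\ref{s columns}--\ref{s proof}, $I$ is one of $\IKK$,
$\Ibar$, $I_4$, and we compute modulo $I$. A statement that does not specify $I$
holds for all three. Our identities can be checked one word length at a time. We
therefore fix a large integer and set all longer words equal to zero, so that
every sum is finite.

\subsection{Knuth moves}
Relations \eqref{e odd}, \eqref{e even}, and \eqref{e knuth} can be summarized as
follows. If $x<z$ and $(x,z)\ne(y-1,y+1)$, then
\begin{alignat}{2}
y[x,z]&=0&\qquad&\text{whenever } x\le y^\circ<z,\label{e left}\\
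[x,z]y&=0&&\text{whenever } x^\circ<y\le z^\circ.\label{e right}
\end{alignat}
The next lemma is a variant of \cite[Lemma 6.1]{BL}.

\begin{lemma}\label{l slide}
Let $xD$ be a column word with first letter $x$, and let $Y$ be a row word whose
letters are at least $x+2$. Then $xDY=xYD$.
\end{lemma}

\begin{proof}
Move the letters of $Y$ leftward across $D$, one at a time. Each step
interchanges a letter $z$ of $Y$ with a letter $a$ of $D$. The letter $y$
preceding them satisfies $a\le y^\circ<z$. If $y$ belongs to $xD$, then
$z\ge y+2$. If $y$ belongs to $Y$, then $a\le y-2$. So \eqref{e left} applies at
every step.
\end{proof}

\subsection{Columns in an exterior algebra}
Let $\V$ be the tensor product of $\U/I$ with the exterior algebra over $\ZZ$ on
generators $\xi_i$, $i\in\ZZ$. The $\xi_i$ commute with the letters. For
$p\in\ZZ$ and a flag $n$, define
\[
\Psi_p(n)=\sum_{k\ge0}e_k(n)\,\xi_{p-k}\ \in\V.
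\]
In particular, $\Psi_p(0)=\xi_p$. For fixed $n$, the $e_k(n)$ commute modulo
$\IKK$ by \cite[Proposition 8.1]{BL}. Hence
\begin{equation}\label{e anti}
\Psi_p(n)\Psi_q(n)=-\Psi_q(n)\Psi_p(n),\qquad \Psi_p(n)^2=0.
\end{equation}

Let $m\le n$ be flags. Splitting off the first letter of a column word, or all of
its letters greater than $m$, gives
\begin{align}
\Psi_p(n)&=\Psi_p(m)+\sum_{m<x\le n}x\,\Psi_{p-1}(x^\circ),\label{e first}\\
\Psi_p(n)&=\sum_D D\,\Psi_{p-|D|}(m).\label{e cut}
\end{align}
Here $D$ runs over the column words with letters in $(m,n]$, including the empty
word. From \eqref{e anti} and \eqref{e first} we obtain
\begin{equation}\label{e two}
\Psi_p(m)\Psi_p(n)=-\sum_{m<x\le n}x\,\Psi_{p-1}(x^\circ)\,\Psi_p(n).
\end{equation}

\subsection{Commuting a letter past one column}
Fix a flag $m$, and let $\delta$ be the derivation $f\mapsto[e_1(m),f]$. In a
product, $\delta$ applies only to the letter that follows it. Thus
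$\delta z\,y$ means $(\delta z)y$.

Let $s$ be a central variable and put $E=\sum_k e_k(m)s^k$. Let $\tau$ be the
automorphism $f\mapsto EfE^{-1}$ of $(\U/I)[[s]]$. It commutes with $\delta$,
because $e_1(m)$ commutes with $E$. The following computation is close to that
of \cite[Lemma 8.2]{BL}.

\begin{lemma}\label{l delta}
For a letter $z>m$, we have $\tau(z)=z+s\,\delta z$. Consequently,
\begin{equation}\label{e delta}
[\Psi_p(m),z]=\delta z\,\Psi_{p-1}(m).
\end{equation}
\end{lemma}

\begin{proof}
Write $E=f_m\cdots f_1$, where $f_x=1+sx$ for odd $x$ and $f_x=(1-sx)^{-1}$ for
even $x$. We have $[f_x,z]=s[x,z]f_x$. For odd $x$ this follows from
$[x,z]x=0$. For even $x$ it follows from $[f_x,z]=sf_x[x,z]f_x$ and $x[x,z]=0$.
By \eqref{e four}, $[x,z]$ commutes with $f_{x+1},\dots,f_m$. The Leibniz rule
now gives $[E,z]=s\,\delta z\,E$, which is equivalent to both assertions.
\end{proof}

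\begin{lemma}\label{l kill}
Let $y>m$ and $z\ge m+3$ be letters.
\begin{itemize}
\item[(i)] If $y\le z^\circ$, then $\delta z\,y=0$,
\ $\delta z\,\delta y=-\delta^2z\,y$, \ and \ $\delta^2z\,\delta y=0$.
\item[(ii)] If $y^\circ<z$, then $y\,\delta z=0$ \ and
\ $\delta y\,\delta z=-y\,\delta^2z$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\delta z=\sum_{a\le m}[a,z]$, the first identities in (i) and (ii) follow
from \eqref{e right} and \eqref{e left}. For the others, apply $\tau$, use
$\tau(\delta z)=\delta z+s\,\delta^2z$, and compare coefficients of powers
of~$s$.
\end{proof}

The case $m=z-1$ of the next lemma corresponds to \cite[Lemma 6.4]{BL}.

\begin{lemma}\label{l one}
If $z>m$ is odd, then $[\Psi_p(m),z]\,\Psi_{p-1}(z-1)=0$.
\end{lemma}

\begin{proof}
The left side is $\delta z\,\Psi_{p-1}(m)\Psi_{p-1}(z-1)$. If $m=z-1$, it
vanishes by \eqref{e anti}. Otherwise $z\ge m+3$, and it vanishes by
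\eqref{e two} and Lemma~\ref{l kill}(i).
\end{proof}

\section{Moving an unbarred letter}\label{s moving}

An unbarred letter need not commute with any smaller letter. Nevertheless, it can
cross a whole product of columns, provided that it is followed by the column of
letters allowed above it.

\begin{proposition}\label{p move}
Let $z$ be odd and let $m_1\le\dots\le m_k<z$ be flags. If $I=\IKK$, assume
$k\le2$. Then
\[
\big[\Psi_p(m_1)\cdots\Psi_p(m_k),\,z\big]\,\Psi_{p-1}(z-1)=0.
\]
\end{proposition}

By \eqref{e anti} we may assume that the flags are distinct. By the Leibniz rule,
it then suffices to prove
\begin{equation}\label{e goal}
[\Psi_p(m),z]\;\Psi_p(n_1)\cdots\Psi_p(n_r)\,\Psi_{p-1}(z-1)=0
\end{equation}
for all flags $m<n_1<\dots<n_r<z$ with $r<k$. The case $r=0$ is
Lemma~\ref{l one}. We prove the case $r=1$ in \S\ref{ss one between}, which
settles the proposition for $\IKK$. If $r\ge2$, then $z\ge m+5$, so the
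commutator in \eqref{e goal} vanishes modulo $I_4$. The ideal $\Ibar$ is treated
in \S\ref{ss many}.

\subsection{One intervening column}\label{ss one between}

\begin{proof}[Proof of \eqref{e goal} for $r=1$]
Write $n=n_1$ and $t=z-1$. Apply \eqref{e first} to $\Psi_p(t)$, and then use
\eqref{e anti} and \eqref{e two}. This gives
\[
\Psi_p(n)\Psi_{p-1}(t)=-\Psi_{p-1}(t)\Psi_p(t)
+\sum_{yc}y\,c\,\Psi_{p-2}(c^\circ)\Psi_{p-1}(t),
\]
where $yc$ runs over the two-letter row words with letters in $(n,t]$. The first
term is annihilated by $[\Psi_p(m),z]$, by Lemma~\ref{l one}. In the other terms
$c\ge m+3$, so Lemmas~\ref{l delta} and~\ref{l kill} give
\[
[\Psi_p(m),z]\,y\,c=\delta z\,\delta y\,\Psi_{p-2}(m)\,c
=-\delta^2z\,y\,\Psi_{p-2}(m)\,c=-\delta^2z\,y\,c\,\Psi_{p-2}(m).
\]
By \eqref{e two}, applied to $\Psi_{p-2}(m)\Psi_{p-2}(c^\circ)$, it remains to
show that
\begin{equation}\label{e peak}
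\delta^2z\;y\,c\,b=0\qquad\text{for }m<b\le c^\circ.
\end{equation}

We first observe that
\begin{equation}\label{e descent}
\delta^2z\;vw=0\quad\text{for every two-letter column word $vw$ with letters in $(m,z)$}.
\end{equation}
Indeed, $\delta^2z\,vw=-\delta z\,\delta v\,w$. If $w=v$, then $v$ is even and
$\delta v\,w=0$ by \eqref{e even}. If $w<v$, then $\delta v\,w=w\,\delta v$ by
\eqref{e four}, and $\delta z\,w=0$.

Suppose that $\{y,b\}\ne\{c-2,c-1\}$. If $b\le y^\circ$, then $ycb=ybc$ by
\eqref{e left}. If $b>y^\circ$, then $y<c$, and $ycb=cyb$ by \eqref{e right}.
In either case \eqref{e descent} gives \eqref{e peak}.

Now put $x=c-2$ and $x'=c-1$, and suppose that $\{y,b\}=\{x,x'\}$. Relation
\eqref{e four} reads
\[
x'cx+xcx'=x'xc+cxx',
\]
and $\delta^2z$ annihilates the right side by \eqref{e descent}. So it is enough
to treat the word $xcx'$. Since $z-x\ge3$, we have $zxc=xzc$. Apply $\tau$, take
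the coefficient of $s^2$, and use $\delta z\,c=0$. The result is
\[
\delta z\,\delta x\,c=
\big(\delta x\,z+x\,\delta z-\delta z\,x-z\,\delta x\big)\,\delta c.
\]
As $\delta c\,x'=0$, we conclude that
$\delta^2z\,xcx'=-\delta z\,\delta x\,cx'=0$.
\end{proof}

\subsection{Any number of intervening columns}\label{ss many}
In this subsection $I=\Ibar$. Fix $p$ and the odd letter $z$. An \emph{odd
column} is a strictly decreasing word of odd letters, possibly empty. For a flag
$n$ with $0<n<z$, define three right ideals of $\V$ by their generators:
\begin{itemize}
\item $\R_n$ is generated by the elements $D\,\Psi_{p-1-|D|}(n)$, where $D$ is an
odd column with letters in $(n,z)$;
\item $\B_n$ is generated by the words $Dc$, where $c\in(n,z)$ is even and $D$ is
an odd column with letters in $(c,z)$;
\item $\B'_n$ is generated by the words $n^jDc$, where $j\ge0$ and $Dc$ is a
generator of $\B_n$.
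\end{itemize}
Here $n^j$ means $j$ copies of the letter $n$. We will show that the product
following the commutator in \eqref{e goal} lies in $\R_{n_1}+\B'_{n_1}$, and that
the commutator annihilates both summands.

By \eqref{e cut} and the definitions,
\begin{equation}\label{e lower}
\R_{n'}\subseteq\R_n+\B_n\quad(n\le n'),\qquad\qquad
\B'_{n'}\subseteq\B_n\quad(n<n').
\end{equation}

\begin{lemma}\label{l R}
We have $\Psi_p(n)\,\R_n\subseteq\R_n$.
\end{lemma}

\begin{proof}
In this proof $\delta$ is taken with respect to the flag $n$, and
$\psi_i=\Psi_{p-i}(n)$. Let $D=d_h\cdots d_1$ be an odd column with letters in
$(n,z)$, and put
\[
D_j=d_h\cdots d_{j+1}\,\delta d_j\cdots\delta d_1\qquad(0\le j\le h).
\]
Lemma~\ref{l kill}(i) gives $\delta d_{j+1}\,d_j=0$. Repeated use of
\eqref{e delta} therefore yields
\begin{equation}\label{e expand}
d_h\cdots d_{i+1}\,\psi_a\,d_i\cdots d_1=\sum_{j=0}^iD_j\,\psi_{a+j}
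\end{equation}
for all $a$ and all $0\le i\le h$. Hence
\begin{equation}\label{e exchange}
\sum_{i=0}^h d_h\cdots d_{i+1}\,\psi_{h-i+1}\,d_i\cdots d_1\,\psi_i
=\sum_{j=0}^hD_j\sum_{i=j}^h\psi_{h+1+j-i}\,\psi_i.
\end{equation}
If the inner sum is extended to $i=h+1$, it vanishes by \eqref{e anti}, as one
sees by pairing $i$ with $h+1+j-i$. So the inner sum equals $-\psi_j\psi_{h+1}$.
By \eqref{e expand}, the right side of \eqref{e exchange} is then
$-\psi_0\,D\,\psi_{h+1}$. Each term on the left side begins with a generator of
$\R_n$.
\end{proof}

\begin{lemma}\label{l B}
Let $c$ be even and let $D$ be an odd column with letters greater than $c$. Then
the word $Dc$ commutes with every letter $a\le c-3$. Consequently,
$\Psi_p(n)\,\B_n\subseteq\B'_n$.
\end{lemma}

\begin{proof}
Repeated use of \eqref{e right} gives $aDc=Dac$, and $ac=ca$ modulo $\Ibar$.

A column word with letters at most $n$ has the form $n^ju$, where the letters of
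$u$ are at most $n-1$. If $Dc$ is a generator of $\B_n$, then $c\ge n+2$. Hence
$n^ju\,Dc=n^jDc\,u$.
\end{proof}

\begin{lemma}\label{l word}
Let $b<c$ be even letters. Let $wD$ be an odd column with first letter $w$ and
with all letters greater than $c$. If $u$ is a column word with letters at most
$b-2$, then
\[
[u,w]\,b^jDc=0\qquad\text{for all }j\ge0.
\]
\end{lemma}

\begin{proof}
If $j=0$, the claim holds because $u$ commutes with both $Dc$ and $wDc$, by
Lemma~\ref{l B}. It is trivial if $u$ is empty. So let $j\ge1$, and write $u=xu'$
and $Dc=yv$, where $x$ and $y$ are letters. We use induction on $|D|$. We have
\begin{equation}\label{e inner}
u'\,y\,b^{j-1}v=y\,u'\,b^{j-1}v.
\end{equation}
Indeed, if $D$ is empty, then $y=c$ commutes with $u'$. Otherwise
\eqref{e inner} is the inductive hypothesis, with $y$ in place of $w$.

Lemma~\ref{l slide} gives $b^jy=byb^{j-1}$. By \eqref{e right}, $wby=bwy$ and
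$xwb=wxb$. Therefore
\begin{align*}
u\,w\,b^jyv&=xu'\,bw\,y\,b^{j-1}v\\
&=x\,bw\,u'y\,b^{j-1}v&&\text{by Lemma~\ref{l slide}}\\
&=x\,bw\,yu'\,b^{j-1}v&&\text{by \eqref{e inner}}\\
&=w\,x\,by\,u'\,b^{j-1}v\\
&=w\,xu'\,by\,b^{j-1}v&&\text{by Lemma~\ref{l slide}}\\
&=w\,u\,b^jyv.&&\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of \eqref{e goal} for $I=\Ibar$ and $r\ge1$]
Put $X_i=\Psi_p(n_i)\cdots\Psi_p(n_r)\Psi_{p-1}(z-1)$ for $1\le i\le r+1$. We have
$X_{r+1}\in\R_{z-1}\subseteq\R_{n_r}+\B_{n_r}$. If
$X_{i+1}\in\R_{n_i}+\B_{n_i}$, then Lemmas~\ref{l R} and~\ref{l B} give
$X_i\in\R_{n_i}+\B'_{n_i}$. For $i>1$, this sum is contained in
$\R_{n_{i-1}}+\B_{n_{i-1}}$ by \eqref{e lower}. Descending induction thus gives
\[
X_1\in\R_{n_1}+\B'_{n_1}.
\]

Since $m\le n_1-2$, Lemma~\ref{l word} with $b=n_1$ and $w=z$ shows that
$[\Psi_p(m),z]$ annihilates $\B'_{n_1}$. For the other summand,
Lemma~\ref{l one} and \eqref{e cut} give
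\[
\sum_D\,[\Psi_p(m),z]\;D\,\Psi_{p-1-|D|}(n_1)=0,
\]
where $D$ runs over the column words with letters in $(n_1,z)$. Letters from this
interval occur only in the factor $D$, and a column word is determined by its
content. As $I$ is graded by content, each term vanishes separately. So
$[\Psi_p(m),z]$ annihilates $\R_{n_1}$ as well.
\end{proof}

This completes the proof of Proposition~\ref{p move}.

\subsection{An intervening barred letter}
For Theorem~\ref{t main}(c) we need one more identity. In it, a barred letter
separates the moving letter from its column.

\begin{lemma}\label{l barred}
Let $m$ be a flag, let $y>m$ be odd, and let $z\ge y+3$ be even. Then
\[
[\Psi_p(m),y]\;z\;\Psi_{p-1}(y-1)\,\Psi_{p-1}(z)=0.
\]
\end{lemma}

\begin{proof}
Put $q=p-1$ and $X=\Psi_q(y-1)\Psi_q(z)$. By \eqref{e delta}, the left side is
\[
\delta y\;z\,\Psi_q(m)X+\delta y\,\delta z\,\Psi_{q-1}(m)X.
\]
By \eqref{e two}, $X$ is a sum of terms that begin with a letter $c$ with
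$y\le c\le z$. Lemma~\ref{l kill} gives $\delta z\,c=0$ and
$\delta y\,\delta z\,\delta c=-y\,\delta^2z\,\delta c=0$. So the second summand
vanishes, by \eqref{e delta}.

If $m=y-1$, the first summand vanishes by \eqref{e anti}. Assume then that
$y\ge m+3$, so that $\delta y$ annihilates any following letter in $(m,y)$. Two
applications of \eqref{e two} give
\[
\Psi_q(m)X=\sum_{m<b<y\le c\le z}
b\,\Psi_{q-1}(b^\circ)\,c\,\Psi_{q-1}(c^\circ)\,\Psi_q(z).
\]
We show that $\delta y\;z$ annihilates each term. If $c\ge b+2$, then
Lemma~\ref{l slide} lets us write the term so that it begins with $bc$. By
\eqref{e right}, $\delta y\;zbc=\delta y\;bzc=0$.

The remaining term has $b=y-1$ and $c=y$. By \eqref{e delta} for the flag $b$ and
by \eqref{e anti},
\[
b\,\Psi_{q-1}(b)\,y\,\Psi_{q-1}(b)=b\,[e_1(b),y]\,\Psi_{q-2}(b)\Psi_{q-1}(b).
\]
Put $a=y-2$, which is greater than $m$. By \eqref{e left} and \eqref{e four},
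\[
b\,[e_1(b),y]=b\,[a,y]=ayb-yab.
\]
For the first word, $\delta y\;zay=\delta y\;azy=0$. For the second, apply
$\delta$ to the relation $yzy=zyy$ and use $\delta z\,y=0$ to obtain
\[
\delta y\;zy=z\,\delta y\;y+(zy-yz)\,\delta y.
\]
Since $\delta y\;a=0$, this gives $\delta y\;z\,yab=z\,\delta y\;yab$. Finally,
$yab=ayb-bay+bya$ by \eqref{e four}, and $\delta y$ annihilates each of these
three words.
\end{proof}

\section{Proof of Theorem~\ref{t main}}\label{s proof}

We expand the determinant diagonal by diagonal, a strategy due to Blasiak
\cite{BLam} and also used in \cite{BL}. With the results of
Section~\ref{s moving}, an entire diagonal can be removed in one step, without
using any of the letters removed earlier.

\subsection{Removing one diagonal}

\begin{proposition}\label{p diagonal}
Let $n_0\le n_1\le\dots\le n_k$ be flags, and put
$\Delta_j=\Psi_p(n_j)-\Psi_p(n_{j-1})$. If $I=\IKK$, assume that $k\le3$ or
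$N\le3$. Then
\[
\Delta_1\cdots\Delta_k=\sum d(x_1,\dots,x_k)\;
\Psi_{p-1}(x_1^\circ)\cdots\Psi_{p-1}(x_k^\circ),
\]
where the sum is over all $x_1,\dots,x_k$ with $n_{j-1}<x_j\le n_j$ for each $j$.
\end{proposition}

\begin{proof}
If $k>N$, two consecutive flags are equal and both sides vanish. So for $I=\IKK$
we may assume $k\le3$.

Given $x_{j+1},\dots,x_k$, let $U_j$ list the odd ones in decreasing order, and
let $Y_j$ list the even ones in increasing order. Put
$M_j=\Psi_{p-1}(x_{j+1}^\circ)\cdots\Psi_{p-1}(x_k^\circ)$. We prove by descending
induction on $j$ that
\begin{equation}\label{e stage}
\Delta_1\cdots\Delta_k=\sum_{x_{j+1},\dots,x_k}U_j\;\Delta_1\cdots\Delta_j\;Y_j\,M_j.
\end{equation}
This is trivial for $j=k$, and for $j=0$ it is the proposition.

Assume \eqref{e stage} for some $j\ge1$. The letters of $Y_j$ are even and
greater than $n_j$, so they are at least $n_j+2$. Hence \eqref{e first} and
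Lemma~\ref{l slide} give
\[
\Delta_j\,Y_j=\sum_{n_{j-1}<x_j\le n_j}x_j\,Y_j\,\Psi_{p-1}(x_j^\circ).
\]
The terms with $x_j$ even already have the form required for $j-1$. For $x_j$
odd we need
\begin{equation}\label{e need}
\big[\Delta_1\cdots\Delta_{j-1},\,x_j\big]\;Y_j\;\Psi_{p-1}(x_j-1)\,M_j=0.
\end{equation}
The product $\Delta_1\cdots\Delta_{j-1}$ is a signed sum of products
$\Psi_p(m_1)\cdots\Psi_p(m_{j-1})$ with $m_1\le\dots\le m_{j-1}<x_j$. So
\eqref{e need} follows from Proposition~\ref{p move} whenever $Y_j$ commutes with
$\Psi_{p-1}(x_j-1)$.

Now $x_j-1\le n_j-2$, while the letters of $Y_j$ are even and at least $n_j+2$.
The two factors therefore commute if $I=\Ibar$ or $I=I_4$. They also commute if
$Y_j$ is empty. Moreover, \eqref{e need} is trivial for $j=1$. This leaves only
the case $I=\IKK$, $k=3$, $j=2$, with $Y_2=x_3$ a single even letter. That case
follows from Lemma~\ref{l barred}.
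\end{proof}

\subsection{Assembling the tableau}

\begin{proof}[Proof of Theorem~\ref{t main}]
Put $a_j=\lambda'_j-j$ and $b_j=\mu'_j-j$ for $1\le j\le l$. Both sequences are
strictly decreasing, and $b_j\le a_j$. Say that the box in row $i$ and column $j$
lies on diagonal $i-j$. Column $j$ then meets diagonal $p$ exactly when
$b_j<p\le a_j$.

For $f\in\V$, write $[\xi]f$ for the coefficient of $\xi_{b_1}\cdots\xi_{b_l}$ in
$f$. By definition,
\begin{equation}\label{e det}
\J_{\lambda/\mu}=[\xi]\;\Psi_{a_1}(2N)\cdots\Psi_{a_l}(2N).
\end{equation}

Fix $p\in\ZZ$. Let $R$ be a filling of the boxes of $\lambda/\mu$ on the
diagonals greater than $p$ that satisfies the row and column conditions. Call
column $j$ \emph{active} if $b_j\le p\le a_j$. For an active column, let $n_j=2N$
if $a_j=p$. Otherwise let $n_j=r^\circ$, where $r$ is the entry of $R$ in column
$j$ on diagonal $p+1$. Define
\[
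G_p(R)=g_1\cdots g_l,\qquad
g_j=\begin{cases}
\xi_{b_j}&\text{if }b_j>p,\\
\Psi_p(n_j)&\text{if column $j$ is active},\\
\Psi_{a_j}(2N)&\text{if }a_j<p.
\end{cases}
\]
We claim that, for every $p$,
\begin{equation}\label{e partial}
\J_{\lambda/\mu}=[\xi]\sum_R\arw(R)\,G_p(R),
\end{equation}
where $R$ runs over all such fillings and is read by the same rule as a tableau.
For $p>a_1$ this is \eqref{e det}, and for $p<b_l$ it is \eqref{e main}. So it
suffices to pass from $p$ to $p-1$.

If no column is active, then diagonal $p$ is empty and $G_{p-1}(R)=G_p(R)$.
Otherwise the active columns form an interval $i,i+1,\dots,i'$. The entries of
$R$ increase along diagonal $p+1$, so $n_i\le\dots\le n_{i'}$. Set $n_{i-1}=0$
and $\Delta_j=\Psi_p(n_j)-\Psi_p(n_{j-1})$. Using \eqref{e anti} on the factors
from right to left, we get
\[
\Psi_p(n_i)\cdots\Psi_p(n_{i'})=(\xi_p+\Delta_i)\,\Delta_{i+1}\cdots\Delta_{i'}.
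\]
Neither the $\Delta_j$ nor the inactive factors involve $\xi_p$. The monomial
$\xi_{b_1}\cdots\xi_{b_l}$ contains $\xi_p$ exactly when $b_i=p$. In computing
$[\xi]$ we may therefore replace $\xi_p+\Delta_i$ by $\xi_p$ if $b_i=p$, and by
$\Delta_i$ if $b_i<p$. In both cases there remains one factor $\Delta_j$ for each
box on diagonal $p$.

Under the hypotheses of the theorem, Proposition~\ref{p diagonal} applies to the
product of these factors. Place its letter $x_j$ in column $j$ on diagonal $p$.
The inequality $x_j\le n_j$ is the column condition with the box below, and it is
vacuous if there is no such box. There is a box immediately to the left exactly
when $j>i$, and $x_j>n_{j-1}$ is the row condition with that box. Thus the sum
runs over all extensions $R'$ of $R$ to diagonal $p$. We have
$\arw(R')=\arw(R)\,d(x)$, where $x$ is the list of new entries, and the remaining
factors form $G_{p-1}(R')$. This proves \eqref{e partial} for $p-1$.
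\end{proof}

\section{A limit to positivity and the remaining conjecture}\label{s limits}

\subsection{Proof of Theorem~\ref{t sharp}}
Sets of words that respect the four-term relations but are not Schur positive
were found by Blasiak \cite{BD0} and by Blasiak and Fomin \cite{BF}. The set
below should be regarded as a variant of their examples. Its point is that it
uses only five consecutive letters and respects commutation at distance four.

Let $W$ consist of the words $314253$ and $413352$ together with the eighteen
words
\[
\begin{array}{ccccccccc}
143253&312543&143523&413523&415233&451233&132543&135243&135423\\
314325&321453&341325&341352&334152&334512&321435&324135&342135.
\end{array}
\]
Let $\sigma$ reverse a word and replace each letter $x$ by $6-x$. It fixes the
first two words and interchanges the two rows of the array.

We check that $W$ is orthogonal to $\Iweak$. The only words of $W$ in which $1$
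and $5$ are adjacent are $415233$, $451233$, $334152$, and $334512$. They are
interchanged in pairs by $15=51$. No word of $W$ has a factor that occurs in
\eqref{e odd} or \eqref{e even}.

Relation \eqref{e four} equates the sum of the \emph{valleys} $yxz$ and $zxy$
with the sum of the \emph{peaks} $yzx$ and $xzy$. So for each three consecutive
positions, it suffices to match the words of $W$ having a valley there with those
having a peak there, in such a way that matched words agree elsewhere. The
following table gives complete matchings for the first two choices of positions.
\[
\begin{array}{cc|cc}
\multicolumn{2}{c|}{\text{positions }1,2,3}&
\multicolumn{2}{c}{\text{positions }2,3,4}\\
\text{valley}&\text{peak}&\text{valley}&\text{peak}\\ \hline
314253&143253&321453&314253\\
314325&341325&341325&314325\\
312543&132543&143523&135423\\
413523&143523&341352&334152\\
413352&341352&451233&415233\\
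415233&451233&132543&135243\\
324135&342135&321435&324135
\end{array}
\]
Applying $\sigma$ gives matchings for the other two choices.

Writing $e_k=e_k(2N)$, we have
\[
\J_{(3,3)}=e_2e_2e_2-e_2e_3e_1-e_3e_1e_2+e_3e_3+e_4e_1e_1-e_4e_2.
\]
Each of the first three products contains exactly one word of $W$, namely
$31\,42\,53$, $31\,432\,5$, and $321\,4\,53$, respectively. The last three
contain none. Hence $\langle\J_{(3,3)},W\rangle=-1$. A nonnegative combination of
words pairs nonnegatively with $W$, so the theorem follows.\qed

\subsection{What remains of the conjecture}\label{ss remaining}
In the proof of Theorem~\ref{t main}(a), far commutation is used in
Lemmas~\ref{l B} and~\ref{l word}, and to commute $Y_j$ with $\Psi_{p-1}(x_j-1)$.
All of these uses serve to establish \eqref{e need}. A proof of \eqref{e need}
modulo $\IKK$ for every $k$ would therefore give the full conjecture of Blasiak
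and Liu, for all skew shapes. We have neither proved nor disproved that identity.
The smallest partition for which our results leave the conjecture open is
$(4,4,4,4)$, with $N\ge4$.

\end{document}
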